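\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem*{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fct}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{qst}[thm]{Question}

\renewcommand{\theenumi}{\roman{enumi}}

\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tS}{\mathrm{S}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title[Groups of definable bijections]{Groups of definable bijections and the reconstruction of arbitrary theories in continuous logic}
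\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We show that a single group suffices to classify an arbitrary theory, in continuous (or classical) logic, up to bi-interpretation.

  When the language is countable, the group is Polish: it consists of the homogeneous definable bijections of Ben Yaacov's universal star sort, and it replaces his groupoid over the Lelek fan.
  For a language of any cardinality, the same argument applies to a completely metrisable group, acting on an inverse limit of type-definable sets.

  In both cases the topology may be forgotten.
  Every abstract isomorphism between the groups of two theories is a homeomorphism, and is induced by a bi-interpretation.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Our subject is the reconstruction of a first order theory, up to bi-interpretation, from its symmetries.
The model for results of this kind is the theorem of Coquand, published by Ahlbrandt and Ziegler \cite{AZ}: two $\aleph_0$-categorical theories are bi-interpretable if and only if their countable models have isomorphic topological automorphism groups.
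Ben Yaacov and Ka\"ichouh \cite{BK} carried it over to continuous logic, and Ben Yaacov and Tsankov \cite{BT:Local} recently extended it to locally $\aleph_0$-categorical structures.

Without a categoricity hypothesis there is no distinguished model, and the known invariants are groupoids.
Some come from categorical logic, see Awodey and Forssell \cite{AF}, Chen \cite{Chen} and Wrigley \cite{Wrigley}.
The closest to our concerns are those of Ben Yaacov.
After treating classical theories, and some continuous ones, in \cite{BY:Groupoid}, he showed in \cite{BY:Star} that every theory $T$ in a countable language has a \emph{universal star sort} $D^*$.
From this sort he built an open Polish groupoid $\bG^*(T)$, whose basis is the Lelek fan when $T$ is complete, and proved that it is a complete bi-interpretation invariant.

That theorem needs a groupoid rather than a group, it needs the topology of the groupoid, and it needs the language to be countable.
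Here we dispense with all three.
We let $G^*(T)$ be the group of homogeneous definable bijections of $D^*$, with the topology of uniform convergence.
For an arbitrary language we construct a substitute $D^\infty$ for $D^*$, with a corresponding group $G^\infty(T)$.

\begin{mainthm}
  The group $G^\infty(T)$ is completely metrisable, and when the language is countable, $G^*(T)$ is Polish.
  Let $G$ stand for either construction, and let $T$ and $T'$ be two theories, complete or not, to which it applies.
  Then the following are equivalent:
  \begin{enumerate}
  \item The theories $T$ and $T'$ are bi-interpretable.
  \item $G(T) \simeq G(T')$ as topological groups.
  \item $G(T) \simeq G(T')$ as abstract groups.
  \end{enumerate}
  Moreover, every abstract isomorphism $G(T) \simeq G(T')$ is a homeomorphism, and is induced by a bi-interpretation.
\end{mainthm}

The precise form of the last assertion is given in Theorem~\ref{thm:Main}.
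Even for $\aleph_0$-categorical theories the third condition is worth noting, since by Evans and Hewitt \cite{EH}, the abstract automorphism group of the countable model does not determine the theory.
Some change of construction for large languages is unavoidable, as there is a proper class of theories up to bi-interpretation, and only a set of Polish groups up to isomorphism.

Each $g \in G^*(T)$ gives a continuous bisection $\tp(a) \mapsto \tp(ga,a)$ of $\bG^*(T)$, so our group is akin to a topological full group.
Our proof does not go through the groupoid, however.
The only substantial results we import are the existence of $D^*$ (Fact~\ref{fct:Star}) and a theorem of Rubin (Fact~\ref{fct:Rubin}).

In Section~\ref{sec:Objects} we set up two categories, of star sorts and of towers, which we then treat side by side.

In Section~\ref{sec:Universal} we show that each has a universal object $D$, whose clopen \emph{pieces} are again universal, and we define the groups.
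The tower $D^\infty$ is a projective Fra\"iss\'e limit, in the spirit of Irwin and Solecki \cite{IS} and Kubi\'s \cite{Kubis}.

In Section~\ref{sec:Pieces} we recover the pieces from the abstract group.
The group need not act faithfully on them, and the kernel may carry all the information about $T$, so Rubin's theorem does not apply directly.
We get around this by characterising the kernel algebraically.

In Section~\ref{sec:Continuity} we recover the topology of the group, and in Section~\ref{sec:Types}, the type spaces of the powers of $D$.

In Section~\ref{sec:Reconstruction} we turn these into a bi-interpretation, proving the theorem.
We end in Section~\ref{sec:Further} by showing that a complete theory is $\aleph_0$-categorical exactly when $G^*(T)$ is Roelcke precompact, and by stating what remains open.

\section{Star sorts and towers}
\label{sec:Objects}

We work in many-sorted continuous logic \cite{BBHU}, and all theories are consistent.
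Our terminology is that of \cite[Section~1]{BY:Star}.
Thus, \emph{definable} means without parameters, and formulas are closed under uniform limits.
\emph{Sorts} are obtained from the basic ones and from $\{0,1\}$ by taking countable products, quotients by definable pseudo-distances, and non-empty definable subsets.
An \emph{interpretational expansion} adjoins such sorts to the language, along with definable symbols.
Two theories are \emph{bi-interpretable} if they have a common interpretational expansion, in which case they have the same sorts and the same formulas on them.

\begin{conv}
  Let $\tS_0(T)$ be the space of completions of $T$, and fix a sufficiently saturated model $M_\tau$ of each completion $\tau$.
  A \emph{type-definable set} $X$ is a subset of a product of arbitrarily many sorts, given by a closed set of types $\tS_X$.
  We identify $X$ with the disjoint union of the sets $X(M_\tau)$.
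  Tuples, products and maps never mix two models, and points in distinct models are infinitely far apart.
  A \emph{formula} on $X$ is a continuous real function on $\tS_X$, and a map is \emph{definable} if its graph is type-definable.

  In the presence of a distance, we write $X^\delta = \{y : d(y,X) \leq \delta\}$, we denote the Hausdorff distance by $d^H$, and for two maps we let $d(f,g) = \sup_x d(fx,gx)$.
  Finite products carry the maximum distance.
\end{conv}

Our first category comes from \cite{BY:Star}, and will only be used for countable languages.

\begin{dfn}
  A \emph{star sort} is a sort $E$ with a definable action of the multiplicative monoid $[0,1]$, such that $0 \cdot u$ is a constant $0$, the \emph{root}, and
  \begin{gather*}
    d(\alpha u,\alpha v) \leq \alpha d(u,v), \qquad d(\alpha u,\beta u) = |\alpha - \beta| \|u\|, \qquad \text{where } \|u\| = d(u,0).
  \end{gather*}
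  A \emph{morphism} of star sorts is a definable map $f$ that is \emph{homogeneous}: $f(\alpha u) = \alpha f(u)$.
  A \emph{star subset} is one that contains the root of each model and is closed under the action.
  A formula $\varphi$ on $E$ is \emph{sub-homogeneous} if $0 \leq \varphi(\alpha u) \leq \alpha \varphi(u)$.
\end{dfn}

Finite products and definable star subsets of star sorts are star sorts.
Any sort $E$, after rescaling its distance, is a definable subset of a star sort, namely its \emph{cone} $*E = ([0,1] \times E)/(\{0\} \times E)$.

\begin{lem}
  \label{lem:Sublevel}
  Let $E$ be a star sort.
  \begin{enumerate}
  \item If $\varphi$ is sub-homogeneous and $\delta > 0$, then $\{\varphi \leq \delta\}$ is a definable star subset.
    This applies in particular to $X^\delta$, when $X$ is a definable star subset.
  \item If $C$ is a type-definable star subset, and $F$ is type-definable and disjoint from $C$, then some definable star subset contains $C$ and is disjoint from $F$.
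  \end{enumerate}
\end{lem}
\begin{proof}
  If $\varphi(u) = \delta + t$ with $t > 0$, then $\frac{\delta}{\delta+t} u$ belongs to $\{\varphi \leq \delta\}$ and lies within $t\|u\|/\delta$ of $u$.
  This implies definability \cite[Section~9]{BBHU}.
  The formula $d(u,X)$ is sub-homogeneous, whence the particular case.

  For the second item, let $\psi \geq 0$ be a formula that vanishes on $C$ and equals one on $F$.
  Then $\|u\| \sup_\alpha \psi(\alpha u)$ is sub-homogeneous, vanishes on $C$, and by compactness is bounded away from zero on $F$.
\end{proof}

For our second category the language is arbitrary.
Let $\lambda$ be the least uncountable strong limit cardinal of countable cofinality such that $T$ is bi-interpretable with a theory having fewer than $\lambda$ sorts and symbols.
It only depends on the bi-interpretation class of $T$.
Call a type-definable set \emph{small} if it has fewer than $\lambda$ coordinates.
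For each $\mu < \lambda$ there are, up to definable bijection, fewer than $\lambda$ sets with at most $\mu$ coordinates, and fewer than $\lambda$ definable maps between them.
Small sets are closed under fibre products, and under finite disjoint unions (use cones to provide base points).

\begin{dfn}
  A \emph{tower} is an inverse limit $X = \varprojlim X_n$ of a sequence of small sets along surjective definable maps.
  We equip it with the distance $d(x,y) = 2^{-n}$, where $n$ is least such that $x_n \neq y_n$.
  A \emph{morphism} of towers is a uniformly continuous definable map.
  In other words, each $f_n\colon X \rightarrow Y_n$ factors through a definable map on some $X_m$.
\end{dfn}

Finite products of towers are towers.
So is every type-definable subset of a tower, being the limit of its projections.

From now on an \emph{object} is either a star sort or a tower, and we speak of the \emph{star case} and the \emph{tower case}.
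A tower has no roots.
In both cases morphisms are uniformly continuous, their images are objects, and $\Hom(X,Y)$ is a complete metric space.
There is also a terminal object, which has one point in each model.

\begin{dfn}
  Let $X$ be an object, and let $X^\circ$ consist of its non-root points.
  The \emph{support} $\supp X \subseteq \tS_0(T)$ is the set of $\tau$ such that $X^\circ(M_\tau) \neq \emptyset$.
  It is \emph{full} if it is equal to $\tS_0(T)$.
  A \emph{piece} of $X$ is a subset of $X^\circ$ given by a relatively clopen set of types.
\end{dfn}

The pieces of $X$ form a Boolean algebra, and we write $V^c$ for the complement.
In the tower case, by compactness, a piece is the preimage of a clopen subset of some $X_n$.
In the star case a piece $V$ is closed under multiplication by $\alpha \in (0,1]$, since this interval is connected.
Once the roots are added to it, $V$ is definable: the function equal to zero on $V$ and to $\|u\|$ elsewhere is a formula, and it bounds $d(u,V)$.
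We tacitly add the roots when we view a piece as an object, and ignore them in Boolean operations.

In either case, morphisms defined on the members of a finite partition into pieces glue to a morphism.
An \emph{embedding} will mean an isomorphism onto a piece.
We write $X \sqcup Y$ for the disjoint union, which in the star case is $(X \times \{0\}) \cup (\{0\} \times Y)$.

Finally, $K$ will always denote a non-empty closed subset of $2^\bN$, with its usual distance.
We define an object $X * K$, whose points are written $u * c$.
In the tower case it is $X \times K = \varprojlim (X_n \times K_n)$, where $K_n$ is the projection of $K$ to the digits $0,\ldots,n$.
In the star case, assuming that $\|u\| \leq 1$ on $X$, it is $(X \times K)/(\{0\} \times K)$, with $\alpha (u * c) = (\alpha u) * c$ and the distance of \cite[Section~4]{BY:Star}:
\begin{gather*}
  d(u * c, v * c') = \max \Bigl( d(u,v), \ \bigl| \|u\| - \|v\| \bigr| + \min\bigl(\|u\|,\|v\|\bigr) d(c,c') \Bigr).
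\end{gather*}
In both cases,
\begin{gather}
  \label{eq:Product}
  d(u * c, v * c') \geq d(u,v), \qquad d(u * c, u * c') \leq d(c,c').
\end{gather}
If $V$ is a piece of $X$ and $J \subseteq K$ is clopen, then $V * J$ is a piece of $X * K$.
Automorphisms of $X$ and homeomorphisms of $K$ act on $X * K$ by automorphisms.

\section{Universal objects}
\label{sec:Universal}

We need a notion of universality that passes to pieces.
When $T$ is incomplete, a piece may be empty in some models, so supports must be taken into account.

\begin{dfn}
  \label{dfn:Universal}
  An object $V$ is \emph{universal} if the following holds.
  Let $f\colon V \rightarrow E$ and $\pi\colon Y \rightarrow E$ be morphisms, where $\supp Y \subseteq \supp V$ and $d^H(fV,\pi Y) < \delta$, and let $\eta > 0$.
  Then there is a morphism $\sigma\colon V \rightarrow Y$ such that $d(\pi\sigma,f) < \delta$ and $d^H(\sigma V,Y) < \eta$.
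\end{dfn}

In the star case, our starting point is the following.

\begin{fct}[Ben Yaacov {\cite[Sections~5 and~6]{BY:Star}}]
  \label{fct:Star}
  Every theory in a countable language has a star sort $D^*$ with the following property.
  Let $E$ be a star sort, and $\varphi$ a sub-homogeneous formula on $D^* \times E$ such that $\sup_u \inf_v \varphi = \sup_v \inf_u \varphi = 0$.
  Then for every $\varepsilon > 0$ there is a surjective morphism $\sigma\colon D^* \rightarrow E$ such that $\varphi(u,\sigma u) \leq \varepsilon$ for all $u$.
\end{fct}

\begin{prp}
  \label{prp:Existence}
  In each of our two categories there is an object $D$ of full support, such that every piece of every $D * K$ is universal.
  Moreover, $D$ admits a surjective morphism onto every object of full support, and in the star case, onto every object.
\end{prp}
\begin{proof}[Proof in the star case]
  Let $D = D^*$, rescaled so that $\|u\| \leq 1$.
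  Taking $\varphi = 0$ we see that $D$ maps onto every star sort.
  In particular it maps onto $[0,1]$, so its support is full.

  Let $Z = D * K$.
  We claim that for every surjective morphism $p\colon Y \rightarrow Z$ there are surjective morphisms $s\colon Z \rightarrow Y$ with $d(ps,\id)$ as small as desired.
  Indeed, given $\gamma > 0$, choose a continuous retraction $r$ of $K$ onto a finite subset, moving points by at most $\gamma$.
  For $c \in r(K)$, let $Y_c = p^{-1}\bigl( (D * \{c\})^\gamma \bigr)$.
  These are star sorts by Lemma~\ref{lem:Sublevel}, and they cover $Y$ by \eqref{eq:Product}.
  Apply Fact~\ref{fct:Star} to the formula $\max\bigl( d(u * c, py) - \gamma, 0 \bigr)$ on $D \times Y_c$.
  We obtain surjective morphisms $s_c\colon D \rightarrow Y_c$ with $d(u * c, p s_c u) \leq 2\gamma$.
  Then $s(u * c) = s_{r(c)} u$ is surjective, and $d(ps,\id) \leq 3\gamma$.

  Now let $V$ be a piece of $Z$, and let $f$, $\pi$, $\delta$, $\eta$ be as in Definition~\ref{dfn:Universal}.
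  Choose $\delta_0 > d^H(fV,\pi Y)$ and $\beta > 0$ such that $\delta_0 + 3\beta < \delta$, and consider the star sort
  \begin{gather*}
    P = \bigl\{ (u,y) \in V \times Y : d(fu,\pi y) \leq \delta_0 + 2\beta \bigr\}.
  \end{gather*}
  It projects onto $V$.
  The completions in which $Y$ has a point of norm at least $\eta/2$ form a compact subset of $\supp V$, and on it the sentence $\sup_{u \in V} \|u\|$ is positive.
  We may therefore choose $r > 0$ such that $V$ has a point of norm $r$ in each of these completions, and such that $d(u,v) \leq r$ implies $d(fu,fv) \leq \beta$.
  Then every $y \in Y$ with $\|y\| \geq \eta/2$ occurs in a pair $(u,y) \in P$ with $\|u\| \geq r$.
  Indeed, take $u$ such that $d(fu,\pi y) \leq \delta_0$, and if $\|u\| < r$, replace it with a point of norm $r$, moving $fu$ by at most $2\beta$.

  By compactness there is $0 < \gamma \leq r$ such that whenever $u \in V$ and $v \in V^c$ are at distance at most $\gamma$, both have norm less than $r$.
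  Let $p\colon P \sqcup V^c \rightarrow Z$ be the natural surjection, and let $s$ be given by the claim, with $d(ps,\id) \leq \gamma$.
  For $u \in V$, define $\sigma u = y$ if $su = (u_1,y) \in P$, and $\sigma u = 0$ if $su \in V^c$.
  This is a morphism.
  In the first case $d(fu,\pi\sigma u) \leq \delta_0 + 3\beta$.
  In the second case $\|u\| < r$, so $d(fu,\pi\sigma u) \leq \beta$.
  Finally, if $(u_1,y) \in P$ and $\|u_1\| \geq r$, then any preimage of $(u_1,y)$ under $s$ lies in $V$.
  Thus $\sigma V$ contains all points of norm at least $\eta/2$, as well as the roots, so $d^H(\sigma V,Y) < \eta$.
\end{proof}

\begin{proof}[Proof in the tower case]
  Choose infinite cardinals $\lambda_n < \lambda$ increasing to $\lambda$, and let $D_0$ be a point.
  Given $D_n$, let $\mu_n < \lambda$ be at least $\lambda_n$ and at least the number of coordinates of $D_n$.
  Let $D_{n+1}$ be the fibre product over $D_n$ of all definable surjections $P \rightarrow D_n$, one of each isomorphism class, where $P$ has at most $\mu_n$ coordinates.
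  It is small, and by compactness it maps onto each factor.
  The tower $D = \varprojlim D_n$ has full support, and satisfies:
  \begin{itemize}
  \item[$(\dagger)$] For every definable surjection $P \rightarrow D_n$, with $P$ small, there are $m > n$ and a definable surjection $D_m \rightarrow P$ over $D_n$.
  \end{itemize}
  Indeed, for large $k$, the set $P \times_{D_n} D_k$ is among the factors of $D_{k+1}$.

  Let $V$ be a piece of $D * K$.
  For all large $n$ it is the preimage of a clopen set $V_n \subseteq D_n \times K_n$, and $(\dagger)$ holds for surjections $P \rightarrow V_n$ as well.
  To see this, for each $c \in K_n$ let $V_{n,c} \subseteq D_n$ be the slice of $V_n$ at $c$, and let $P_c$ be the part of $P$ above it.
  Apply $(\dagger)$ to each $P_c \sqcup (D_n \setminus V_{n,c}) \rightarrow D_n$, with a common $m$, and glue the resulting maps to a surjection $V_m \rightarrow P$.

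  Now let $f$, $\pi$, $\delta$ be as in Definition~\ref{dfn:Universal}.
  There is $j \geq -1$ such that $d(x,y) < \delta$ in $E$ if and only if $x_j = y_j$, where $E_{-1}$ is a point.
  Then $f_j$ and $\pi_j$ have the same image $Z \subseteq E_j$, and they factor through some $V_n$ and $Y_l$.
  Applying $(\dagger)$ to $V_n \times_Z Y_l \rightarrow V_n$, we get a definable surjection $\sigma_l\colon V_m \rightarrow Y_l$ with $\pi_j \sigma_l = f_j$.
  In the same manner we lift $\sigma_l$ to a surjection onto $Y_{l+1}$, then onto $Y_{l+2}$, and so on.
  The limit is a morphism $\sigma\colon V \rightarrow Y$ with $d(\pi\sigma,f) < \delta$, and it is surjective by compactness.
  Taking $V = D$ and $E$ terminal yields the moreover part.
\end{proof}

\begin{lem}[Homogeneity]
  \label{lem:Homogeneity}
  Let $V$ and $W$ be universal objects with the same support.
  Let $f\colon V \rightarrow E$ and $h\colon W \rightarrow E$ be morphisms such that $d^H(fV,hW) < \delta$.
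  Then there is an isomorphism $\sigma\colon V \rightarrow W$ with $d(h\sigma,f) < \delta$.
  In particular, taking $E$ terminal, $V \simeq W$.
\end{lem}
\begin{proof}
  Choose $\delta_0$ with $d^H(fV,hW) < \delta_0 < \delta$, and $\eta_0 > 0$ such that $d(x,y) \leq 4\eta_0$ implies $d(hx,hy) \leq \delta - \delta_0$.
  We construct morphisms $\sigma_n$, from $V$ to $W$ for even $n$ and from $W$ to $V$ for odd $n$, such that the image of $\sigma_n$ is at Hausdorff distance less than $\eta_n$ from its codomain.
  Start with $\sigma_0$ such that $d(h\sigma_0,f) < \delta_0$.
  Given $\sigma_n$, choose $0 < \eta_{n+1} \leq \eta_n/2$ such that $d(x,y) < \eta_{n+1}$ implies $d(\sigma_n x,\sigma_n y) < \eta_n$.
  Universality, applied to the identity and to $\sigma_n$, yields $\sigma_{n+1}$ with $d(\sigma_n\sigma_{n+1},\id) < \eta_n$.

  Comparing both $\sigma_n$ and $\sigma_{n+2}$ with $\sigma_n\sigma_{n+1}\sigma_{n+2}$, we get $d(\sigma_n,\sigma_{n+2}) \leq 2\eta_n$.
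  The even and odd sub-sequences therefore converge to mutually inverse morphisms.
  The limit $\sigma$ of the former satisfies $d(\sigma,\sigma_0) \leq 4\eta_0$, so $d(h\sigma,f) < \delta$.
\end{proof}

Thus $D$ is the unique universal object of full support, up to isomorphism.
Both categories only depend on the bi-interpretation class of $T$, so the same is true of $D$.

\begin{dfn}
  In the star case $D = D^*$, and we let $G^*(T) = \Aut(D^*)$.
  In the tower case we write $D = D^\infty$, and let $G^\infty(T) = \Aut(D^\infty)$.
  Both groups carry the topology of uniform convergence, and $G$ denotes either one.
\end{dfn}

Since its members are uniformly continuous, $G$ is a topological group, and $d(g,h) + d(g^{-1},h^{-1})$ is a complete compatible distance on it.
In the star case, sending $g$ to the formula $d(gx,y)$ embeds $G$ in the separable space of formulas on $D^2$, so $G^*(T)$ is Polish.

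Henceforth, a \emph{piece} is a piece of $D$.
For an isomorphism $k\colon V \rightarrow W$ between pieces, and in particular for $k \in G$, let $|k| = \sup_{u \in V} d(ku,u)$.
Observe that a finite disjoint union of objects of the form $V * K$, with $V$ a piece, is isomorphic to a piece of some $D * K$, and is therefore universal.

\begin{cor}
  \label{cor:Pieces}
  Let $V$ and $W$ be pieces, and $\delta > 0$.
  \begin{enumerate}
  \item
    \label{item:Halve}
    We have $V \simeq V * K$ for every $K$.
    Also, $V$ can be \emph{halved}, that is, partitioned into two pieces $V_0$ and $V_1$ with the same support as $V$, and we may require that $d^H(V_i,V) < \delta$.
  \item
    \label{item:Embed}
    Assume that $\supp V \subseteq \supp W$, and that $f\colon V \rightarrow E$ and $h\colon W \rightarrow E$ are morphisms with $fV \subseteq (hW)^\delta$.
    Then there is an embedding $e\colon V \rightarrow W$ with $d(he,f) < 2\delta$.
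  \item
    \label{item:Extend}
    Let $k\colon V \rightarrow W$ be an isomorphism with $|k| < \delta$.
    Then there are a partition $V = V_0 \sqcup V_1$ into pieces, and $g_0,g_1 \in G$, such that $g_i$ agrees with $k$ on $V_i$ and $|g_i| < 3\delta$.
  \end{enumerate}
\end{cor}
\begin{proof}
  For \eqref{item:Halve}, apply Lemma~\ref{lem:Homogeneity} to the projection $V * K \rightarrow V$ and to $\id_V$.
  To halve $V$, take $K$ with two points.
  For \eqref{item:Embed}, apply the lemma to $f \sqcup h\colon V \sqcup W \rightarrow E$ and to $h$, and restrict the resulting isomorphism to $V$.

  For \eqref{item:Extend}, halve $V$ with $d^H(V_i,V) < \delta$.
  The pieces $V_i^c = V^c \cup V_{1-i}$ and $(kV_i)^c = W^c \cup kV_{1-i}$ have full support, and both are at Hausdorff distance less than $3\delta$ from $D$.
  By the lemma, applied to their inclusions in $D$, there is an isomorphism $k_i\colon V_i^c \rightarrow (kV_i)^c$ with $|k_i| < 3\delta$.
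  Glue it with the restriction of $k$ to $V_i$.
\end{proof}

\section{Recovering the pieces}
\label{sec:Pieces}

Let $\cA$ be the Boolean algebra of pieces, and let $N$ be the kernel of the action of $G$ on $\cA$.
For $V \in \cA$, let $G_V$ consist of all $g \in G$ that are the identity on $V^c$.
Say that $g$ \emph{displaces} $V$ if $gV \cap V = \emptyset$.
Every $g \notin N$ displaces a non-empty piece: if $gV \neq V$, then one of $V \setminus gV$ and $V^c \setminus gV^c$ will do.
If $e\colon V \rightarrow W$ is an isomorphism between disjoint pieces, then the \emph{swap} along $e$ is the member of $G_{V \cup W}$ that extends $e$ and $e^{-1}$.

The next lemma is a classical commutator trick, and the one after it adapts the infinite repetition argument of Anderson \cite{Anderson}.

\begin{lem}
  \label{lem:Commutator}
  Let $H \leq G_V$, and let $L \leq G$ be normalised by $H$.
  If some member of $L$ displaces $V$, then $[H,H] \leq L$.
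\end{lem}
\begin{proof}
  Let $g \in L$ displace $V$, and let $a,b \in H$.
  Then $c = a (g a^{-1} g^{-1})$ belongs to $L$, and its second factor belongs to $G_{gV}$, so it commutes with $a$ and $b$.
  Therefore $[a,b] = [c,b] \in L$.
\end{proof}

Say that a piece $W \subseteq V$ is \emph{thin in $V$} if $\supp (V \setminus W) = \supp V$.
In this case $W$ embeds in $V \setminus W$, by Corollary~\ref{cor:Pieces}\eqref{item:Embed} with $E$ terminal, so a swap in $G_V$ displaces $W$.

\begin{lem}
  \label{lem:Generation}
  The group $G_V$ is generated by the subgroups $[G_W,G_W]$, where $W$ is thin in $V$.
\end{lem}
\begin{proof}
  Let us first show that it is generated by the corresponding subgroups $G_W$.
  Let $g \in G_V$.
  Halve $V$ as $A_0 \sqcup A_1$, and halve $A_0 \cap gA_1$ as $P_0 \sqcup P_1$.
  Then $B = A_0 \setminus P_1$ and $C = A_1 \setminus g^{-1}P_0$ have the same support as $V$, and $B$ is disjoint from both $C$ and $gC$.
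  Halve $B$ as $B_0 \sqcup B_1$, and let $W = V \setminus B_1$.
  The pieces $W \setminus C$ and $W \setminus gC$ contain $B_0$, so they have the same support and are isomorphic.
  Hence some $h \in G_W$ agrees with $g$ on $C$.
  Now $h^{-1}g \in G_{V \setminus C}$, and both $W$ and $V \setminus C$ are thin in $V$.

  Next, let $W$ be thin in $V$ and $g \in G_W$.
  Let $K$ be a copy of $\bZ \cup \{\pm\infty\}$.
  The objects $V \setminus W$ and $\bigl( W * (K \setminus \{0\}) \bigr) \sqcup (V \setminus W)$ are universal and have the same support.
  We may therefore identify $V$ with $(W * K) \sqcup (V \setminus W)$, in such a way that each $u \in W$ becomes $u * 0$.
  Then $W * K$ is thin in $V$.
  Let $t \in G_{W * K}$ be the shift $u * c \mapsto u * (c+1)$, and let $g_+$ act as $g$ on each $W * \{c\}$ for $0 \leq c \leq +\infty$, and trivially elsewhere.
  Then $g = g_+ t g_+^{-1} t^{-1}$.
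\end{proof}

We can now describe $N$ without reference to the action.
Call a normal subgroup $L \trianglelefteq G$ \emph{split} if $L = L_1 L_2$, where $L_1$ and $L_2$ are subgroups that commute with each other and are conjugate in $G$.

\begin{prp}
  \label{prp:Kernel}
  The group $N$ is the largest split normal subgroup of $G$.
\end{prp}
\begin{proof}
  Halve $D$ as $V \sqcup V^c$.
  The two halves are isomorphic, so a swap exchanges them.
  Since $N = (N \cap G_V)(N \cap G_{V^c})$, it is split.

  Conversely, let $L = L_1 L_2$ be split, with $L_2 = s L_1 s^{-1}$, and assume that $L \not\leq N$.
  Then $L_1 \not\leq N$.
  Let $\cV_i$ be the family of non-empty pieces displaced by some member of $L_i$.
  It is closed under non-empty sub-pieces, and it is $L$-invariant since $L_i$ is normal in $L$.

  Assume that some $V$ belongs to both families, and let $H = [G_V,G_V]$.
  Applying Lemma~\ref{lem:Commutator} twice, we get $H \leq L$, and then $[H,H] \leq L_1 \cap L_2$.
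  The latter group is abelian.
  This is impossible, because $V \simeq V * K$ with $|K| = 5$, so $G_V$ contains a copy of $\Sym(5)$.
  Consequently, every member of $\cV_1$ is disjoint from every member of $\cV_2$.

  Let $g \in L_1$ displace $V \neq \emptyset$.
  Then $V, gV \in \cV_1$ and $sV \in \cV_2$, so these three pieces are pairwise disjoint.
  Let $t$ be the swap along $s\colon V \rightarrow sV$.
  Then $t g t^{-1} \in L$ sends $sV \in \cV_2$ to $gV \in \cV_1$, a contradiction.
\end{proof}

A group of homeomorphisms of a space is \emph{locally moving} if for every non-empty open set, it has a non-trivial member that is the identity outside that set.

\begin{fct}[Rubin \cite{Rubin}, see also {\cite[Section~3.6]{KK}}]
  \label{fct:Rubin}
  Let $H$ and $H'$ be locally moving groups of homeomorphisms of Hausdorff spaces $X$ and $X'$.
  For every group isomorphism $H \simeq H'$ there is an isomorphism between the Boolean algebras of regular open sets of $X$ and of $X'$, which is equivariant with respect to it.
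\end{fct}

\begin{conv}
  Until the end of Section~\ref{sec:Types}, $T'$ is a second theory, to which we apply the same construction as to $T$, obtaining $D'$, $G'$, $\cA'$ and $N'$.
  We fix an isomorphism of abstract groups $\Phi\colon G \rightarrow G'$.
\end{conv}

\begin{prp}
  \label{prp:Spatial}
  There is an isomorphism $\cA \rightarrow \cA'$, denoted $V \mapsto V'$, such that $(gV)' = \Phi(g) V'$ and $\Phi(G_V) = G'_{V'}$ for all $g \in G$ and $V \in \cA$.
\end{prp}
\begin{proof}
  By Proposition~\ref{prp:Kernel}, $\Phi(N) = N'$, and we may identify $H = G/N$ with $G'/N'$.
  This group acts faithfully on the Stone spaces of $\cA$ and of $\cA'$.
  Both actions are locally moving, since the halves of any piece can be swapped.
  All their orbits are infinite, since for every $n$ there is a partition into $n$ pieces that are permuted cyclically.
  By Fact~\ref{fct:Rubin}, we may view $\cA$ and $\cA'$ as dense $H$-invariant sub-algebras of a single complete Boolean algebra $\cR$.

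  We claim that $\cA' \subseteq \cA$, whence equality by symmetry.
  Assume that $W \in \cA' \setminus \cA$.
  Then there is an ultrafilter $p$ on $\cA$, every member of which meets both $W$ and $W^c$.
  Extend $p$ to ultrafilters $\tilde{q}_0 \ni W$ and $\tilde{q}_1 \ni W^c$ on $\cR$, and let $q_0 \neq q_1$ be their traces on $\cA'$.

  Consider $g \in H$ such that $g q_0 \notin \{q_0,q_1\}$.
  Choose $U \in q_0$, displaced by $g$, such that $U \cup gU \notin q_1$.
  A swap provides $t \in H$ that agrees with $g$ below $U$ and is trivial below $(U \cup gU)^c$.
  Then $t \tilde{q}_0 = g \tilde{q}_0$ and $t \tilde{q}_1 = \tilde{q}_1$.
  Taking traces on $\cA$, we obtain $gp = tp = p$.
  Now let $g \in H$ be arbitrary.
  Since the orbit of $q_0$ is infinite, there is $k \in H$ such that neither $k q_0$ nor $gk q_0$ belongs to $\{q_0,q_1\}$.
  Both $k$ and $gk$ fix $p$, so $g$ does as well.
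  This contradicts the fact that the orbit of $p$ is infinite, and proves our claim.

  The group $G_V N$ consists of all $g$ that fix every piece contained in $V^c$.
  Therefore $\Phi(G_V N) = G'_{V'} N'$.
  To conclude, it is enough to show that $G_V$ is the least normal subgroup $L$ of $G_V N$ such that $LN = G_V N$.
  It is certainly one such subgroup.
  If $L$ is another, and $W$ is thin in $V$, then some member of $G_V$ displaces $W$, and hence so does some member of $L$.
  By Lemma~\ref{lem:Commutator} we have $[G_W,G_W] \leq L$, and by Lemma~\ref{lem:Generation}, $G_V \leq L$.
\end{proof}

\section{Recovering the topology}
\label{sec:Continuity}

Two members $g$ and $h$ of $G$ agree on a piece $V$ if and only if $h^{-1}g \in G_{V^c}$.
By Proposition~\ref{prp:Spatial}, this holds if and only if $\Phi(g)$ and $\Phi(h)$ agree on $V'$.

Let $k\colon V \rightarrow W$ be an isomorphism between pieces.
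By Corollary~\ref{cor:Pieces}\eqref{item:Extend}, there is a finite partition of $V$ into pieces $V_i$ on which $k$ agrees with some $g_i \in G$.
Gluing the restrictions of $\Phi(g_i)$ to $V_i'$, we obtain an isomorphism $k'\colon V' \rightarrow W'$, which by the previous paragraph only depends on $k$.
The map $k \mapsto k'$ extends $\Phi$, respects restriction and composition, and has an inverse, obtained in the same way from $\Phi^{-1}$.

We prove continuity by a diagonal argument over disjoint supports, a method familiar from Rosendal and Solecki \cite{RS}.
No separability is involved.

\begin{prp}
  \label{prp:Continuity}
  The isomorphism $\Phi$ is a homeomorphism.
\end{prp}
\begin{proof}
  By symmetry it suffices to prove that $\Phi$ is continuous at the identity.
  Assume instead that $|g_n| \rightarrow 0$, while $|\Phi(g_n)| > \varepsilon$ for all $n$.
  Let $K$ consist of a convergent sequence of isolated points $c_m$ and its limit, and fix an isomorphism $j\colon D' * K \rightarrow D'$.
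  Each map $u \mapsto j(u * c_m)$ is an embedding of $D'$, so it is equal to $e_m'$ for some embedding $e_m\colon D \rightarrow D$.
  The pieces $V_m = e_m D$ are pairwise disjoint.

  Since $e_m$ is uniformly continuous, we can choose $n_m$ such that $h_m = e_m g_{n_m} e_m^{-1}$ satisfies $|h_m| < 2^{-m}$.
  View $h_m$ as a member of $G_{V_m}$.
  The products $h_0 h_2 \cdots h_{2m}$ converge uniformly, as do their inverses.
  Their limit $h \in G$ agrees with $h_m$ on $V_m$ for even $m$, and is the identity on $V_m$ for odd $m$.
  Therefore the automorphism $\hat{h} = j^{-1} \Phi(h) j$ of $D' * K$ satisfies
  \begin{gather*}
    \hat{h}(u * c_m) =
    \begin{cases}
      \bigl( \Phi(g_{n_m}) u \bigr) * c_m & m \text{ even}, \\
      u * c_m & m \text{ odd}.
    \end{cases}
  \end{gather*}
  For even $m$, choose $u_m$ that $\Phi(g_{n_m})$ moves by more than $\varepsilon$.
  By \eqref{eq:Product}, the distance between $u_m * c_m$ and $u_m * c_{m+1}$ tends to zero, while their images under $\hat{h}$ remain more than $\varepsilon$ apart.
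  This contradicts the uniform continuity of $\hat{h}$.
\end{proof}

This allows us to reach maps that are not injective.

\begin{cor}
  \label{cor:Morphisms}
  For every piece $V$ and $n \geq 1$ there is a bijection $f \mapsto f'$ from $\Hom(V,D^n)$ onto $\Hom(V',D'^n)$, defined coordinate by coordinate, which extends the one we have for embeddings.
  These bijections and their inverses are uniformly continuous, with a modulus that does not depend on $V$ or $n$.
  If $e\colon W \rightarrow V$ is an embedding, then $(fe)' = f'e'$.
\end{cor}
\begin{proof}
  We may assume that $n = 1$.
  By Proposition~\ref{prp:Continuity} and Corollary~\ref{cor:Pieces}\eqref{item:Extend}, for every $\varepsilon > 0$ there is $\delta > 0$ such that $|k| < \delta$ implies $|k'| < \varepsilon$, for every isomorphism $k$ between pieces.
  If $e_0,e_1\colon V \rightarrow D$ are embeddings, then $d(e_0,e_1) = |e_1 e_0^{-1}|$.
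  Thus $e \mapsto e'$ is uniformly continuous on embeddings, and by symmetry so is its inverse.
  By Corollary~\ref{cor:Pieces}\eqref{item:Embed}, applied with $h = \id_D$, the embeddings are dense in the complete space $\Hom(V,D)$, and similarly for $D'$.
  All our assertions follow by continuity.
\end{proof}

\section{Recovering the types}
\label{sec:Types}

By a \emph{range} in $D^n$ we mean the image of a morphism $f\colon V \rightarrow D^n$, where $V = D$ in the star case, and $V$ is any piece in the tower case.
In the star case, by Proposition~\ref{prp:Existence}, the ranges are exactly the definable star subsets.
In the tower case they are exactly the type-definable subsets: given such a subset $X$, map $D$ onto $X \sqcup D$, and let $V$ be the preimage of $X$.
A \emph{coordinate map} is a map $c\colon D^n \rightarrow D^m$ of the form $(x_i)_{i<n} \mapsto (x_{i_0},\ldots,x_{i_{m-1}})$, and we use the same letter for the corresponding map on $D'^n$.
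The graph of $g \in G$ is a range, which we denote by $\Gamma_g$.

\begin{lem}
  \label{lem:Ranges}
  For $n \geq 1$, the formula $\theta(fV) = f'V'$ defines an inclusion-preserving bijection between the ranges in $D^n$ and those in $D'^n$.
  It commutes with images under coordinate maps, and $\theta \Gamma_g = \Gamma_{\Phi(g)}$.
  Moreover, for every $\varepsilon > 0$ there is $\delta > 0$ such that for any two ranges,
  \begin{gather}
    \label{eq:Ranges}
    X \subseteq Y^\delta \quad \Longrightarrow \quad \theta X \subseteq (\theta Y)^\varepsilon.
  \end{gather}
  The same holds for $\theta^{-1}$.
\end{lem}
\begin{proof}
  Let $X = fV$ and $Y = hW$, and assume that $X \subseteq Y^\delta$.
  Then $\supp V \subseteq \supp W$, in either case.
  By Corollary~\ref{cor:Pieces}\eqref{item:Embed}, there is an embedding $e\colon V \rightarrow W$ with $d(he,f) < 2\delta$.
  If $\delta$ is small enough, then $d(h'e',f') < \varepsilon$ by Corollary~\ref{cor:Morphisms}, so $f'V' \subseteq (h'W')^\varepsilon$.
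  Since ranges are metrically closed, it follows that $\theta$ is well defined and preserves inclusion, and that \eqref{eq:Ranges} holds.
  The same construction for $\Phi^{-1}$ yields its inverse.
  The remaining assertions are immediate.
\end{proof}

\begin{prp}
  \label{prp:Types}
  There are unique homeomorphisms $\theta_n\colon \tS_{D^n}(T) \rightarrow \tS_{D'^n}(T')$, for $n \geq 0$, that commute with all coordinate maps, and for $n \geq 1$ send each range $X$ to $\theta X$.
\end{prp}
\begin{proof}
  Assume first that $n \geq 1$.
  In the tower case, $\theta$ is an isomorphism between the lattices of closed subsets of two compact Hausdorff spaces.
  It is therefore induced by a unique homeomorphism, which commutes with coordinate maps since $\theta$ does.

  In the star case we must work a little more.
  We claim that for any family of ranges,
  \begin{gather}
    \label{eq:Intersection}
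    \bigcap_i X_i \subseteq Y \quad \Longrightarrow \quad \bigcap_i \theta X_i \subseteq \theta Y.
  \end{gather}
  Indeed, let $\varepsilon$ and $\delta$ be as in \eqref{eq:Ranges}.
  By compactness, $\bigcap_{i \in I} X_i^\gamma \subseteq Y^\delta$ for some finite $I$ and some $\gamma > 0$.
  For every $\gamma' > 0$, the set $Z = \bigcap_{i \in I} (\theta X_i)^{\gamma'}$ is a range, by Lemma~\ref{lem:Sublevel}.
  If $\gamma'$ is small enough, then $\theta^{-1} Z \subseteq X_i^\gamma$ for all $i \in I$.
  Hence $\theta^{-1} Z \subseteq Y^\delta$, and $\bigcap_i \theta X_i \subseteq Z \subseteq (\theta Y)^\varepsilon$.
  Since $\varepsilon$ is arbitrary, this proves the claim.

  By Lemma~\ref{lem:Sublevel}, the type-definable star subsets are exactly the intersections of ranges.
  By \eqref{eq:Intersection} and its analogue for $\theta^{-1}$, the map $\theta$ extends to an isomorphism between the lattices of type-definable star subsets.
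  Let $Q_n$ be the compact Hausdorff space obtained from $\tS_{D^n}(T)$ by collapsing the types of the roots to a point, and define $Q_n'$ similarly.
  For $p \in Q_n$, let $[0,p] = \{\alpha p : 0 \leq \alpha \leq 1\}$.
  These segments are precisely the members of the lattice below which it is linearly ordered (given such a member, take $p$ in it of maximal norm).
  We thus obtain a bijection $\theta\colon Q_n \rightarrow Q_n'$ such that $\theta [0,p] = [0,\theta p]$.
  It sends each range $X$ to $\theta X$, and is the only bijection to do so.

  To see that it is a homeomorphism, it suffices to check that its graph is closed.
  Assume that $p_i \rightarrow p$ and $\theta p_i \rightarrow q$, and let $X$ be a range containing $p$.
  For $\varepsilon$ and $\delta$ as in \eqref{eq:Ranges}, the range $X^\delta$ is a neighbourhood of $p$, so eventually $\theta p_i \in (\theta X)^\varepsilon$.
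  It follows that $q \in \theta X$.
  Letting $X$ vary, we get $q \in [0,\theta p]$.
  By symmetry $p \in [0,\theta^{-1} q]$, so $q = \theta p$.

  Similarly, let $c\colon D^n \rightarrow D^m$ be a coordinate map with $m \geq 1$, and let $Y$ be a range containing $cp$.
  Then $X = c^{-1}(Y^\delta)$ is a range containing $p$, so
  \begin{gather*}
    c \theta p \in c \theta X = \theta c X \subseteq (\theta Y)^\varepsilon.
  \end{gather*}
  Therefore $c \theta p \in [0,\theta c p]$, and by symmetry again, $c \theta p = \theta c p$.

  It remains to deal with $n = 0$ and with the roots.
  In either case, two non-root types $p \in \tS_{D^n}$ and $q \in \tS_{D^m}$ lie over the same completion if and only if they are the two projections of a member of $\tS_{D^{n+m}}$.
  Since $D$ and $D'$ have full support, $\theta$ induces a bijection $\theta_0\colon \tS_0(T) \rightarrow \tS_0(T')$.
  It is continuous, hence a homeomorphism, because $\tS_0(T)$ is a quotient of a compact set of non-root types in $\tS_D$ (in the star case, those of norm at least $r$, for small $r$).
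  Finally, in the star case, $\tS_{D^n}(T)$ embeds naturally in $\tS_0(T) \times Q_n$, and we let $\theta_n$ be the restriction of $\theta_0 \times \theta$.
\end{proof}

\section{Reconstruction}
\label{sec:Reconstruction}

Say that a type-definable set $D$ \emph{generates} $T$ if every sort is the image of a type-definable subset of $D$ under a definable map.
By Proposition~\ref{prp:Existence}, both our universal objects do so: $D^\infty$ maps onto every sort, and $D^*$ maps onto its cone.

Since $D^\infty$ is not a sort, we need to know that sorts can be recognised among the quotients of its subsets.
This is a form of conceptual completeness (compare with Makkai and Reyes \cite{MR}, and with Albert and Hart \cite{AH} for continuous logic), for which we give a direct proof.

\begin{lem}
  \label{lem:Conceptual}
  Let $D$ generate $T$ and let $D'$ generate $T'$.
  Assume that $\theta_n\colon \tS_{D^n}(T) \rightarrow \tS_{D'^n}(T')$, for $n \geq 0$, are homeomorphisms that commute with all coordinate maps.
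  Then $T$ and $T'$ have a common interpretational expansion, in which there is a definable bijection $\sigma\colon D \rightarrow D'$ such that $\tp(\sigma a) = \theta_n \tp(a)$ for all $a \in D^n$.
\end{lem}
\begin{proof}
  The maps $\theta_n$ extend to types of infinite tuples, and they respect restriction of types and equality of coordinates.
  Going back and forth along a long elementary chain, we may therefore choose our saturated models together with bijections $\sigma\colon D(M_\tau) \rightarrow D'(M'_{\theta_0 \tau})$ that induce the $\theta_n$.
  Let us identify $D$ with $D'$ via $\sigma$.
  The two theories then have the same type-definable subsets of $D^n$, and the same formulas on these.

  For each sort $E$ of either theory, fix a definable surjection $X_E \rightarrow E$, where $X_E \subseteq D$ is type-definable.
  Call a real function on a finite product of such sorts a \emph{predicate} if its pull-back to the product of the sets $X_E$ is a formula.
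  When all the factors are sorts of the same theory, the predicates are just the formulas of that theory, since a continuous surjection between type spaces is a quotient map.
  In addition, predicates are closed under $\sup$ and $\inf$ over any sort $E$.
  Indeed, pull back the other variables to subsets of $D$.
  The result is a formula of the theory to which $E$ belongs.
  We may extend it to the ambient product of sorts by Tietze's theorem, and quantify there.

  Let $E'$ be a sort of $T'$, let $X = X_{E'}$, and let $\rho$ be the pull-back to $X^2$ of the distance on $E'$.
  We claim that there are a sort $E$ of $T$, and a surjection $X \rightarrow E$ definable in $T$, along which the distance also pulls back to $\rho$.
  As a formula of $T$, $\rho$ involves only countably many coordinates.
  Let $P$ be the product of the corresponding sorts of $T$, and $q\colon X \rightarrow P$ the projection.
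  Identifying $\tp(x,y)$ with $\tp(x_1,y)$ whenever $\rho(x,x_1) = 0$ is a closed equivalence relation on $\tS_{X \times P}(T)$, so the quotient is compact Hausdorff.
  By Tietze's theorem in this quotient, there is a formula $\psi(x,y)$ on $X \times P$, which only depends on $x$ through its image in $E'$, such that $\psi(x,qx_1) = \rho(x,x_1)$ for all $x,x_1 \in X$.
  Thus $\psi$ is a predicate on $E' \times P$.
  Consequently,
  \begin{gather*}
    \hat{\rho}(y,z) = \sup_{x \in X} \, |\psi(x,y) - \psi(x,z)|,
    \qquad
    \chi(y) = \inf_{x_1 \in X} \, \sup_{x \in X} \, |\psi(x,y) - \rho(x,x_1)|
  \end{gather*}
  are predicates on $P^2$ and on $P$, and are therefore formulas of $T$.
  The first is a pseudo-distance, and $\hat{\rho}(qx,qx_1) = \rho(x,x_1)$.
  The second is the $\hat{\rho}$-distance to $qX$.
  The image $E$ of $qX$ in the quotient $(P,\hat{\rho})$ is therefore a definable subset, proving our claim.

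  Each sort of $T'$ is thus identified with a sort of $T$, and under these identifications all predicates are formulas of $T$.
  The same holds with the roles of the theories exchanged.
  Hence the theory of the pairs $(M_\tau,M'_{\theta_0 \tau})$, with the predicates named, is an interpretational expansion of both $T$ and $T'$.
  Each coordinate of $\sigma$ is a map from $D$ to a sort $E'$ of $T'$, whose graph pulls back to a type-definable subset of $D \times X_{E'}$.
  Therefore $\sigma$ is definable.
\end{proof}

\begin{thm}
  \label{thm:Main}
  Let $T$ and $T'$ be theories.
  Let $G = G^\infty$, or, if both languages are countable, let $G = G^*$, and let $D$ and $D'$ be the corresponding universal objects.
  \begin{enumerate}
  \item If $T$ and $T'$ are bi-interpretable, then $G(T) \simeq G(T')$ as topological groups.
  \item Let $\Phi\colon G(T) \rightarrow G(T')$ be an isomorphism of abstract groups.
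    Then $\Phi$ is a homeomorphism, and $T$ and $T'$ have a common interpretational expansion, in which there is a definable bijection $\sigma\colon D \rightarrow D'$ such that
    \begin{gather*}
      \Phi(g) = \sigma g \sigma^{-1} \qquad \text{for all } g \in G(T).
    \end{gather*}
  \item This bi-interpretation is unique, in the sense that the maps $\tp(a) \mapsto \tp(\sigma a)$, from $\tS_{D^n}(T)$ to $\tS_{D'^n}(T')$, only depend on $\Phi$.
  \end{enumerate}
\end{thm}
\begin{proof}
  Bi-interpretable theories have the same objects and morphisms, so the first item follows from Lemma~\ref{lem:Homogeneity}.

  For the second, $\Phi$ is a homeomorphism by Proposition~\ref{prp:Continuity}.
  Apply Lemma~\ref{lem:Conceptual} to the homeomorphisms of Proposition~\ref{prp:Types}.
  The resulting bijection $\sigma$ sends $\Gamma_g$ to $\theta \Gamma_g = \Gamma_{\Phi(g)}$, as required.

  For the third, let $\sigma$ be any bijection as in the second item.
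  If $g$ swaps two halves of a piece $V$, then the points whose type is moved by $g$ are exactly the non-root points of $V$, and similarly for $\Phi(g)$ and $V'$.
  Hence $\sigma$ preserves roots and $\sigma V = V'$.
  It follows that $\sigma e \sigma^{-1} = e'$ for every embedding $e\colon V \rightarrow D$.
  Being definable, $\sigma$ is continuous for the topology of coordinate-wise convergence, so the same holds for every morphism $V \rightarrow D$.
  Therefore $\sigma X = \theta X$ for every range $X$, and we conclude by the uniqueness in Proposition~\ref{prp:Types}.
\end{proof}

This implies the theorem stated in the introduction.

\section{Further properties of the group}
\label{sec:Further}

Recall that a topological group is \emph{Roelcke precompact} if for every neighbourhood $O$ of the identity, it is covered by finitely many sets of the form $OhO$.
Among Polish groups, these are exactly the automorphism groups of separable $\aleph_0$-categorical structures \cite{BT:WAP}.
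Now that every theory in a countable language has a Polish group, the same property picks out the $\aleph_0$-categorical ones.

\begin{prp}
  Let $T$ be a complete theory in a countable language.
  Then $G^*(T)$ is Roelcke precompact if and only if $T$ is $\aleph_0$-categorical.
\end{prp}
\begin{proof}
  Let $O_\delta = \{g : |g| < \delta\}$.
  Applying Lemma~\ref{lem:Homogeneity} to the maps $(\id,g)$ and $(\id,h)$, we see that $d^H(\Gamma_g,\Gamma_h) < \delta$ if and only if $g \in O_\delta h O_\delta$.
  Thus $G^*(T)$ is Roelcke precompact if and only if the graphs of its members form a totally bounded family.
  By the Ryll-Nardzewski theorem \cite[Section~12]{BBHU}, $T$ is $\aleph_0$-categorical if and only if the type spaces of all its sorts are totally bounded, for the usual distance between types.
  Since $D$ maps onto every cone, this holds if and only if $\tS_D(T)$ is totally bounded.
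  When it does, $\tS_{D^2}(T)$ is totally bounded, and hence so is the family of graphs.

  Otherwise, there are types $p_i \in \tS_D(T)$ at mutual distances at least $3\varepsilon > 0$, and we may assume that their norms differ by at most $\varepsilon$.
  If $i \neq j$ and $r = d(p_i,\alpha p_j)$, then $d(\alpha p_j,p_j) \leq r + \varepsilon$, so $r \geq \varepsilon$.
  In particular, $\|p_i\| \geq \varepsilon$.
  By Lemma~\ref{lem:Sublevel}, there is a range $X_j \ni p_j$ such that $d(p_i,X_j) \geq \varepsilon/2$ for all $i < j$.
  The ranges $Z_j = \Gamma_\id \cup (X_j \times \{0\})$ are then at mutual Hausdorff distances at least $\varepsilon/2$, as witnessed by the points $(p_i,0)$.
  Each $Z_j$ is the image of a pair of surjective morphisms $D \rightarrow D$.
  By Lemma~\ref{lem:Homogeneity} these are limits of automorphisms, so $Z_j$ is a limit of graphs.
  The family of graphs is therefore not totally bounded.
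\end{proof}

We have not described the image of our constructions, nor treated interpretations that are not invertible.
The analogous problems for groupoids were raised in \cite{BY:Groupoid}.

\begin{qst}
  Which Polish groups are of the form $G^*(T)$?
  How are interpretations of $T'$ in $T$ reflected in the groups $G^*(T)$ and $G^*(T')$?
\end{qst}

\end{document}
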